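# Integral $p$-adic Hodge theory from a finite atlas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Bhatt, Morrow and Scholze on proper smooth $p$-adic formal schemes: the crystalline comparison, the bound on torsion in étale cohomology, and the recovery of the crystalline lattice. We also obtain their comparison theorems over $A_{\inf}$. Everything is read off from one explicit bounded complex attached to a finite atlas. The proof uses neither the functor $L\eta$ nor the prismatic site, and it assumes no earlier $p$-adic comparison theorem.

## 1. Introduction

How much theory does one need to compare the integral crystalline cohomology of a variety in characteristic $p$ with the étale cohomology of a lift? We show that the crystalline Poincaré lemma, the acyclicity of affinoid perfectoids and two direct calculations are enough.

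### 1.1. Background

Let $K$ be a complete discretely valued extension of $\mathbb Q_p$ with perfect residue field $k$. Fontaine's crystalline conjecture compares the two cohomology theories rationally, for varieties over $K$ with good reduction. See [Tsu99] for a proof and its history, and [CN17] for formal schemes. Integral results such as [Car08] needed bounds on the degree and on the ramification. Bhatt, Morrow and Scholze [BMS18] removed these bounds by interpolating both theories over Fontaine's ring $A_{\inf}$.

We use the following notation. Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$, with integers $\mathcal O$ and residue field $\kappa$. Put $A=A_{\inf}=W(\mathcal O^\flat)$. Choose a generator $\epsilon$ of $\mathbb Z_p(1)$ and set
$$q=[\epsilon],\qquad \mu=q-1,\qquad \xi=\mu/\varphi^{-1}(\mu),\qquad \tilde\xi=\varphi(\xi)=1+q+\dots+q^{p-1}.$$
The element $\xi$ generates the kernel of $\theta:A\to\mathcal O$.

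### 1.2. Results

Our aim is the following theorem. It is [BMS18, Theorem 1.1], in the precise form of [BMS18, Theorem 14.6].

**Theorem 1.1.** *Let $\mathfrak X_0$ be a proper smooth formal $\mathcal O_K$-scheme with special fibre $Y$. Let $X$ be its generic fibre over $C=\widehat{\bar K}$. Fix $i$, and put*
$$\Lambda=H^i_{\text{ét}}(X,\mathbb Z_p),\qquad V=\Lambda[1/p],\qquad H^j_{\rm crys}=H^j_{\rm crys}(Y/W(k)).$$

*(i) There is an isomorphism $H^i_{\rm crys}\otimes_{W(k)}B_{\rm crys}\cong\Lambda\otimes_{\mathbb Z_p}B_{\rm crys}$ respecting $G_K$, $\varphi$ and the filtrations. Hence $V$ is crystalline and $\mathbf D_{\rm crys}(V)=H^i_{\rm crys}[1/p]$.*

*(ii) For every $n\ge0$,*
$$\operatorname{length}_{W(k)}\big((H^i_{\rm crys})_{\rm tor}/p^n\big)\ \ge\ \operatorname{length}_{\mathbb Z_p}\big(\Lambda_{\rm tor}/p^n\big).$$

*(iii) Suppose that $H^i_{\rm crys}$ and $H^{i+1}_{\rm crys}$ are torsion-free. Then the $G_K$-module $\Lambda$ determines the $\varphi$-module $H^i_{\rm crys}$. Namely, $H^i_{\rm crys}\otimes W(\kappa)$ is the image in $\mathbf D_{\rm crys}(V)\otimes W(\kappa)[1/p]$ of*
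$$\big(\Lambda\otimes A[1/\mu]\big)\cap\big(\mathbf D_{\rm crys}(V)\otimes B^+_{\rm crys}\big)\ \subset\ V\otimes B_{\rm crys}.\tag{1.1}$$
*Moreover $H^i_{\rm crys}=\mathrm{BK}(\Lambda)\otimes_{\mathfrak S}W(k)$ inside $\mathbf D_{\rm crys}(V)$, where $\mathrm{BK}(\Lambda)$ is Kisin's module.*

On the way we prove [BMS18, Theorem 1.8], in which $C$ is arbitrary.

**Theorem 1.2.** *Let $\mathfrak X$ be a proper smooth formal $\mathcal O$-scheme with generic fibre $X$. There is a perfect complex $M$ over $A$, with a $\varphi$-linear endomorphism inducing $M[1/\xi]\simeq M[1/\tilde\xi]$, such that*
$$M\otimes^{\mathbb L}_AW(\kappa)\simeq R\Gamma_{\rm crys}(\mathfrak X_\kappa/W(\kappa)),\qquad M\otimes^{\mathbb L}_A\mathcal O\simeq R\Gamma_{\rm dR}(\mathfrak X),$$
$$M\otimes^{\mathbb L}_AA_{\rm crys}\simeq R\Gamma_{\rm crys}(\mathfrak X_{\mathcal O/p}/A_{\rm crys}),\qquad M[1/\mu]\simeq R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes A[1/\mu].$$
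*Each $H^i(M)$ is finitely presented and becomes free after inverting $p$, so it is a Breuil–Kisin–Fargues module.*

We do not treat the results of [BMS18] on de Rham–Witt complexes or on the $B^+_{\rm dR}$-cohomology of general rigid spaces.

### 1.3. Strategy of the proof

Cover $\mathfrak X$ by finitely many charts with invertible coordinates. Crystalline cohomology is then computed by the Čech–de Rham complex of the divided power envelopes of the overlaps. The first calculation (Proposition 2.3) modifies the basis $y^n/n!$ of such an envelope so that its completed span over $A$ is a subring, independent of all choices. Replacing derivatives by $q$-differences gives a complex $M$ over $A$. Its base change to $A_{\rm crys}$ is isomorphic, term by term, to the Čech–de Rham complex.

The ordinary Poincaré lemma now shows that $M$ is perfect, and that on each overlap we may discard all charts but one. For a single chart, the second calculation (Lemma 5.1) factors one difference operator. This factorization gives the étale comparison, the statement about Frobenius and the comparison of filtrations.

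Finally we represent $M$ by finitely many matrices over $A$. Part (ii) of Theorem 1.1 becomes an inequality between valuations of minors. The hypothesis of part (iii) says that two of the matrices vanish.

### 1.4. Relation to earlier work

The proof in [BMS18] applies $L\eta_\mu$ to pro-étale cohomology. It must then turn almost isomorphisms into isomorphisms, and control $L\eta_\mu$ over $A_{\rm crys}$. Bhatt [Bha18] shortened the first step and gave a simpler proof of the inequality modulo $p$. Yao [Yao19] gave another approach to the crystalline comparison.

The simplest route to all of Theorem 1.2 that we know in the literature is the prismatic one [BS22]; see [GR22] for the rational comparison in that setting. There perfectness comes from the Hodge–Tate comparison. The étale comparison uses derived prismatic cohomology and arc descent, and the Frobenius statement uses the Nygaard filtration.

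None of these steps occurs below. We also dispense with the finiteness and de Rham comparison theorems of [Sch13], the $B^+_{\rm dR}$-cohomology of [BMS18, §13], and the structure theory of $A_{\inf}$-modules in [BMS18, §4].

The complex itself is not new. Its local pieces are the $q$-de Rham complexes of $q$-PD envelopes, which appear near the end of [BS22] (§§16–17) as models for a theory already constructed. Tsuji [Tsu25] glues such complexes by cohomological descent. Our contribution is to show that one can begin with this complex and prove the theorems from it directly.

Several individual arguments also have precedents.

- The operation $x\mapsto\varphi(x)/\tilde\xi-\delta(x)$ and the flatness of the envelope are from [BS22, §16]. We give a direct proof by exhibiting a basis. Bases of a similar kind occur in [GLQ20] and [AKN24].
- The Taylor formula of §4 and the decomposition of Lemma 5.1 are those of [BMS18, §12 and Lemma 9.6]. The latter goes back to Faltings [Fal88].
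- That perfectness can replace the primitive comparison theorem was observed in [Bha18].
- Lemma 6.1 is the Frobenius argument of Berthelot–Ogus [BO83], adapted as in [BMS18, §13]. Lemma 7.3 is in [Liu10, §3.2].

All of these are proved here. We quote the foundations of crystalline cohomology [BO78, §§6–7], standard properties of period rings [Fon94], and the local perfectoid facts listed in §5.1. Kisin's theory enters only in the last sentence of Theorem 1.1.

### 1.5. Outline

Section 2 constructs the envelope and Section 3 the complex $M$. Sections 4, 5 and 6 compare $M$ with crystalline, étale and filtered de Rham cohomology. Section 7 contains three lemmas of linear algebra. The theorems are deduced in Section 8.

## 2. Algebraic preliminaries on divided powers

In this section we descend divided power envelopes from $A_{\rm crys}$ to $A$.

### 2.1. Period rings

Put $\mathfrak a=(p,\mu)$. Completions are $\mathfrak a$-adic unless we say otherwise; the ideal $(p,\xi)$ defines the same topology. A module is *topologically free* if it is the completion of a free module. Its elements are then the null families of coefficients.

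The ring $A$ is a complete local domain, and $A\subset A_{\rm crys}\subset B^+_{\rm dR}$. The quotients $A/\mu$ and $A/\tilde\xi$ are $p$-torsion-free, and $\tilde\xi\equiv p\bmod\mu$.

Since $\mu^{p-1}\equiv\xi^p\bmod p$, the element $\nu=\mu^{p-1}/p$ lies in $A_{\rm crys}$. It is killed by $\theta$, so $\nu^p\in pA_{\rm crys}$. Thus a power of the ideal $\mathfrak b=(p,\mu,\nu)$ lies in $pA_{\rm crys}$. From $v_p(n!)\le(n-1)/(p-1)$ we get
$$\mu^{n-1}/n!\in\mathfrak b\quad(n\ge2),\qquad \mu^{n-1}/n!\to0.\tag{2.1}$$
Put $t=\log q$. Expanding in powers of $\mu$ shows that $t/\mu$ and $\tilde\xi/p$ lie in $1+\mathfrak b$, so they are units of $A_{\rm crys}$.

By a *$\delta$-ring* we mean a $p$-torsion-free $\mathbb Z_{(p)}$-algebra with a Frobenius lift $\varphi$. We write $\delta(x)=(\varphi(x)-x^p)/p$. Then $\delta$ commutes with $\varphi$, the element $\delta(x+y)-\delta(x)-\delta(y)$ lies in $\mathbb Z[x,y]$, and
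$$\delta(xy)=x^p\delta(y)+\delta(x)\varphi(y)=x^p\delta(y)+\delta(x)y^p+p\,\delta(x)\delta(y).\tag{2.2}$$

**Lemma 2.1** (cf. [BS22, §2]). *Let $B$ be a $\delta$-ring and let $x\in B$ satisfy $\varphi(x)\in pB$. Then $x^n/n!\in B$ for all $n$.*

*Proof.* The element $x^p/p$ lies in $B$, and $\varphi(x^p/p)=\varphi(x)^p/p\in pB$. So we may define $x_0=x$ and $x_{r+1}=x_r^p/p$ in $B$. If $n=\sum n_rp^r$ in base $p$, then Legendre's formula gives
$$\textstyle\prod_rx_r^{n_r}\in\mathbb Z_{(p)}^\times\cdot x^n/n!.\qquad\square\tag{2.3}$$

Applying the lemma to $\xi\in A/\mu$ gives a map of $A$-algebras $A_{\rm crys}\to A/\mu$.

### 2.2. The envelope

Let $P_0$ be a topologically free $A$-algebra. Put $P=P_0[[y_1,\dots,y_m]]$ and $J=(\xi,y_1,\dots,y_m)$. Suppose that $P$ has a Frobenius lift extending that of $A$. The completed divided power envelope of $J$ is
$$D^{\rm pd}=\widehat{\bigoplus}_{n\in\mathbb N^m}(P_0\widehat\otimes_AA_{\rm crys})\,y^n/n!.$$
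As $\varphi(y_j)=y_j^p+p\delta(y_j)\in pD^{\rm pd}$, this is a $\delta$-ring, and $\varphi(J)\subset pD^{\rm pd}=\tilde\xi D^{\rm pd}$.

**Definition 2.2.** Let $D^0$ be the smallest $\delta$-stable subring of $P[1/p,\,1/\varphi^r(\tilde\xi):r\ge0]$ containing $P$ and $\varphi(J)/\tilde\xi$. Let $D$ be its completion.

The following *extension property* is immediate. Let $B$ be a complete $\delta$-ring over $A$ in which all $\varphi^r(\tilde\xi)$ are non-zero-divisors. Then a $\varphi$-equivariant $A$-algebra map $P\to B$ that carries $\varphi(J)$ into $\tilde\xi B$ extends uniquely to $D$. In particular we have a map $D\to D^{\rm pd}$.

**Proposition 2.3.** *The ring $D$ is a $\delta$-ring, topologically free over $A$, and $D\widehat\otimes_AA_{\rm crys}\to D^{\rm pd}$ is an isomorphism.*

*Proof. Step 1: modified divided powers.* We have $\varphi(\tilde\xi)\equiv p\bmod\tilde\xi$, and $A/\tilde\xi$ is $p$-torsion-free. Hence $\delta(\tilde\xi)=1+c\tilde\xi$ for some $c\in A$. If $\varphi(x)=\tilde\xi z$, then (2.2) gives
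$$\varphi\big(z-\delta(x)\big)=\varphi(z)-\delta(\tilde\xi z)=-\tilde\xi\big(c\varphi(z)+\tilde\xi^{p-1}\delta(z)\big).$$
Start from $y_{j,0}=y_j$ and $z_{j,0}=\varphi(y_j)/\tilde\xi$, and define elements of $D^0$ by
$$y_{j,r+1}=z_{j,r}-\delta(y_{j,r}),\qquad z_{j,r+1}=-cz_{j,r}^p-(pc+\tilde\xi^{p-1})\,\delta(z_{j,r}).\tag{2.4}$$
The preceding identity shows inductively that $\varphi(y_{j,r})=\tilde\xi z_{j,r}$. Consequently
$$y_{j,r}^p=p\,y_{j,r+1}+(\tilde\xi-p)z_{j,r}.\tag{2.5}$$
Let $F$ be the completed free $P_0$-module on the monomials in the $y_{j,r}$ with all exponents less than $p$. We show that $F\to D$ is bijective.

*Step 2: surjectivity.* Put $E_r=P[\delta^s(z_{j,0}):s<r,\ 1\le j\le m]$. Then $\delta(E_r)\subset E_{r+1}$ and $D^0=\bigcup E_r$. By (2.4), $y_{j,r}\in E_r$ and $z_{j,r}\in E_{r+1}$. We claim that
$$E_r=E_{r-1}[y_{1,r},\dots,y_{m,r}]+\mathfrak aE_r\qquad(r\ge1).$$
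For $r=1$ this follows from $z_{j,0}=y_{j,1}+\delta(y_j)$.

Assume the claim for $r$, and put $B=E_r[y_{1,r+1},\dots,y_{m,r+1}]+\mathfrak aE_{r+1}$. The elements $x\in E_r$ with $\delta(x)\in B$ form a subring. This subring contains $E_{r-1}$, and it contains $\mathfrak aE_r$ by (2.2). It also contains $y_{j,r}$, since (2.4) gives
$$\delta(y_{j,r})\equiv-y_{j,r+1}-cz_{j,r-1}^p\mod\mathfrak aE_{r+1}.$$
So it is all of $E_r$. Thus $B=E_{r+1}$, which proves the claim.

It follows that the $y_{j,r}$ generate the $P$-algebra $D^0/\mathfrak a$. Their $p$-th powers vanish there by (2.5). So $F\to D$ is surjective modulo $\mathfrak a$, and hence surjective.

*Step 3: injectivity.* In $\bar D=D^{\rm pd}\widehat\otimes_{A_{\rm crys}}A/\mu$, equation (2.5) reads $y_{j,r+1}=y_{j,r}^p/p$. By (2.3), our monomials map to unit multiples of the basis elements $y^n/n!$. Thus $F/\mu\cong\bar D$, and the kernel of $F\to D^{\rm pd}$ lies in $\mu F$. Since $D^{\rm pd}$ is $\mu$-torsion-free, this kernel is $\mu$-divisible, hence zero. So $F\cong D$. The Frobenius lift of $D^0$ extends to $D$ by continuity.

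*Step 4: base change.* The ring $E=D\widehat\otimes_AA_{\rm crys}$ is a $\delta$-ring in which $\varphi(y_j)\in\tilde\xi E=pE$. Lemma 2.1 gives a map $D^{\rm pd}\to E$ of algebras over $P$ and $A_{\rm crys}$. The composite $D^{\rm pd}\to E\to D^{\rm pd}$ is the identity because there is no $p$-torsion. The other composite is the identity by the uniqueness in the extension property. $\square$

## 3. The complex $M$

Let $\mathfrak X$ be a proper smooth formal $\mathcal O$-scheme. We may assume that it has pure relative dimension $d$. Choose a finite ordered cover by affine opens $\mathfrak X_\alpha$, each with an étale map
$$(T_{\alpha,1},\dots,T_{\alpha,d}):\mathfrak X_\alpha\to\widehat{\mathbb G}_m^d.$$
In the *arithmetic case*, where $\mathfrak X=\mathfrak X_0\widehat\otimes\mathcal O$ as in Theorem 1.1, we choose these charts over $\mathcal O_K$.

For a nonempty set $S$ of indices, write $\mathfrak X_S=\bigcap_{\alpha\in S}\mathfrak X_\alpha=\operatorname{Spf}R_S$. Put $\Sigma_S=S\times\{1,\dots,d\}$, so that we have units $T_\lambda\in R_S$ for $\lambda\in\Sigma_S$. Let $\Gamma_S=\mathbb Z_p(1)^{\Sigma_S}$, with the generators $\gamma_\lambda$ given by $\epsilon$.

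### 3.1. The rings

For $\alpha\in S$, let $P_{\alpha,S}$ be the complete formally étale lift of $R_S$ over $A\langle U_{\alpha,1}^{\pm1},\dots,U_{\alpha,d}^{\pm1}\rangle$, where $U_\lambda$ lifts $T_\lambda$. It is topologically free over $A$. Indeed, $R_S/p$ descends to a smooth algebra over an artinian local subring of $\mathcal O/p$. It is therefore free over $\mathcal O/p$, and a basis lifts by flatness.

Let $P_S$ be the completion of $\bigotimes_{\alpha\in S}P_{\alpha,S}$ along the kernel of its map to $R_S/p$, and put $J=\ker(P_S\to R_S)$. Fix $\alpha\in S$. For each $\lambda$ belonging to another chart, lift $T_\lambda$ to $\tilde T_\lambda\in P_{\alpha,S}$ and put $y_\lambda=U_\lambda-\tilde T_\lambda$. By étaleness,
$$P_S=P_{\alpha,S}[[(y_\lambda)]],\qquad J=(\xi,(y_\lambda)).$$
Étaleness also gives the following structures on $P_S$:

- a Frobenius lift with $\varphi(U_\lambda)=U_\lambda^p$;
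- commuting derivations $\partial_\lambda=U_\lambda\,\partial/\partial U_\lambda$;
- an action of $\Gamma_S$, trivial modulo $\mu$ and commuting with $\varphi$, in which $\gamma_\lambda$ multiplies $U_\lambda$ by $q$ and fixes the other variables.

Section 2.2 provides rings $D_S\subset D_S^{\rm pd}$. They depend only on $(P_S,J,\varphi)$, so they carry an action of $\Gamma_S$ and are functorial for inclusions $S\subset S'$. The group $\Gamma_S$ acts trivially on $D_S/\mu$, by the uniqueness in the extension property for $B=D_S/\mu$.

### 3.2. The Koszul complexes

For a complete $A$-module $N$ with a continuous action of $\Gamma_S$, let $\operatorname{Kos}(N)$ be the Koszul complex of the operators $\gamma_\lambda-1$. Its term of degree $j$ is $\bigoplus_{|I|=j}Ne_I$, where $I\subset\Sigma_S$.

This complex does not depend on $\epsilon$. If $\mathfrak i_\lambda$ denotes the ideal $(\gamma_\lambda-1)$ of $\mathbb Z_p[[\Gamma_S]]$, then $\operatorname{Kos}(N)$ consists of the linear maps to $N$ from the free resolution $\bigotimes_\lambda(\mathfrak i_\lambda\to\mathbb Z_p[[\Gamma_S]])$ of $\mathbb Z_p$. It computes continuous group cohomology through the natural quasi-isomorphisms
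$$\operatorname{Kos}(N)\to\operatorname{Kos}\big(\mathcal C^0(\Gamma_S^{\bullet+1},N)\big)\leftarrow\mathcal C^0(\Gamma_S^{\bullet+1},N)^{\Gamma_S}.\tag{3.1}$$

**Definition 3.1.** Let $M_S\subset\operatorname{Kos}(D_S)$ be the subcomplex whose term of degree $j$ is $\mu^j\operatorname{Kos}^j(D_S)$. Let $M=\operatorname{Tot}_SM_S$ be the total alternating Čech complex.

Thus $M_S$ is isomorphic to the Koszul complex of the operators $(\gamma_\lambda-1)/\mu$ on $D_S$, and $M$ is a bounded complex of topologically free $A$-modules. The termwise Frobenius of $\operatorname{Kos}(D_S)$ preserves $M_S$, since $\mu$ divides $\varphi(\mu)$. In the arithmetic case $G_K$ acts on the whole construction, fixing the $U_\lambda$.

We can also run the construction on $\mathfrak X_S$ using only one chart $\alpha\in S$. We mark the resulting objects by the subscript $\alpha,S$. In this case $J=(\xi)$, so $D_{\alpha,S}=P_{\alpha,S}$.

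## 4. The comparison with crystalline cohomology

Let $\Omega_S$ be the completed de Rham complex of $D_S^{\rm pd}$ over $A_{\rm crys}$. In the basis $\operatorname{dlog}U_I$ it is the Koszul complex of the $\partial_\lambda$. Such complexes compute crystalline cohomology, functorially in the embedding [BO78, §7]. Hence
$$\operatorname{Tot}_S\Omega_S\simeq R\Gamma_{\rm crys}(\mathfrak X_{\mathcal O/p}/A_{\rm crys}).$$

**Proposition 4.1.** *There is an isomorphism of complexes $\rho:\Omega_S\to M_S\widehat\otimes_AA_{\rm crys}$. It is functorial in $S$ and commutes with $\varphi$. In the arithmetic case it commutes with $G_K$.*

*Proof.* By (2.1), $\exp(t\partial_\lambda)$ converges to a ring automorphism of $D_S^{\rm pd}$, congruent to the identity modulo $\mu$. It agrees with $\gamma_\lambda$ on the variables. So the two agree on $P_S$ by étaleness, and then on $D_S^{\rm pd}$ because there is no $p$-torsion. Therefore
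$$\gamma_\lambda-1=g_\lambda\partial_\lambda,\qquad g_\lambda=\sum_{n\ge1}\frac{t^n}{n!}\,\partial_\lambda^{n-1}.$$
By (2.1) again, $g_\lambda/\mu$ is congruent to the identity modulo $\mathfrak b$, so it is invertible. The formula
$$\rho(f\operatorname{dlog}U_I)=\Big(\prod_{\lambda\in I}g_\lambda\Big)(f)\,e_I\tag{4.1}$$
thus defines an isomorphism of $\Omega_S$ onto the subcomplex of $\operatorname{Kos}(D_S^{\rm pd})$ with terms $\mu^j\operatorname{Kos}^j$. By Proposition 2.3 this subcomplex is $M_S\widehat\otimes A_{\rm crys}$.

Functoriality is clear. From $\varphi(t)=pt$ and $\partial_\lambda\varphi=p\varphi\partial_\lambda$ we get $\varphi g_\lambda=pg_\lambda\varphi$, so $\rho$ commutes with $\varphi$.

Finally, view (4.1) as a linear map on $\bigotimes_{\lambda\in I}\mathfrak i_\lambda$. For any $a_\lambda\in\mathbb Z_p$, it sends $\bigotimes(\gamma_\lambda^{a_\lambda}-1)$ to
$$\prod_{\lambda\in I}\frac{\exp(a_\lambda t\partial_\lambda)-1}{\partial_\lambda}\,(f).$$
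So $\rho$ is independent of $\epsilon$, and hence commutes with $G_K$. $\square$

**Corollary 4.2.** *For $\alpha\in S$, the map $M_{\alpha,S}\to M_S$ is a quasi-isomorphism. The complex $M$ is perfect, and its base changes to $A_{\rm crys}$, $\mathcal O$ and $W(\kappa)$ are as stated in Theorem 1.2.*

*Proof.* By Proposition 4.1, $M_S/\xi$ is the de Rham complex over $\mathcal O$ of the completed divided power polynomial ring over $R_S$ in the $y_\lambda$. Likewise $M_{\alpha,S}/\xi$ is the de Rham complex of $R_S$. The map between them is a quasi-isomorphism by the Poincaré lemma. The first claim follows from the derived Nakayama lemma, since all terms are $\xi$-torsion-free and $\xi$-complete.

The augmentations $D_S^{\rm pd}\to R_S$ give $M/\xi\simeq R\Gamma_{\rm dR}(\mathfrak X)$. This complex is perfect because $\mathfrak X$ is proper and smooth. So the $\xi$-complete complex $M$ is perfect. Its completed base changes are then its derived base changes. Proposition 4.1 identifies the one to $A_{\rm crys}$, and crystalline base change gives the one to $W(\kappa)$. $\square$

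## 5. The comparison with étale cohomology

### 5.1. The period map

Let $X_S$ be the generic fibre of $\mathfrak X_S$. Let $X_{S,\infty}\to X_S$ be the pro-étale $\Gamma_S$-torsor of compatible $p$-power roots of the $T_\lambda$, and put $R_{S,\infty}=\widehat{\mathcal O}^+(X_{S,\infty})$. For one chart the cover is affinoid perfectoid, with ring
$$R_S\widehat\otimes_{\mathcal O\langle T^{\pm1}\rangle}\mathcal O\langle T^{\pm1/p^\infty}\rangle.$$

We use three local facts from [Sch13, §§4–6].

- A pro-finite étale cover of an affinoid perfectoid is affinoid perfectoid. This applies to $X_{S,\infty}$ and to $X_{S,\infty}\times\Gamma_S^j$.
- On an affinoid perfectoid with ring $R^+$, the sheaf $\widehat{\mathcal O}^{\flat+}$ has sections $R^{+\flat}$, and its higher cohomology is killed by the maximal ideal $\mathfrak m^\flat\subset\mathcal O^\flat$. On the product with a profinite set, its sections are the continuous $R^{+\flat}$-valued functions.
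- The Artin–Schreier sequence $0\to\mathbb F_p\to\widehat{\mathcal O}^\flat\xrightarrow{\varphi-1}\widehat{\mathcal O}^\flat\to0$ is exact on $X_{\text{proét}}$.

Call a derived $p$-complete complex $Q$ over $A$ *negligible* if $\mathfrak m^\flat$ kills $H^*(Q/p)$. In that case $H^*(Q/p^n)$ is killed by the idempotent ideal $W_n(\mathfrak m^\flat)$, which contains $\varphi^{-1}(\mu)$. By the Milnor sequence, $H^*(Q)$ is killed by $\varphi^{-1}(\mu)^2$.

Put
$$R\Gamma(-,\mathbb A)=R\varprojlim_nR\Gamma\big(-,W_n(\widehat{\mathcal O}^{\flat+})\big),\qquad N_S=\operatorname{Kos}\big(W(R_{S,\infty}^\flat)\big).$$
By (3.1), $N_S$ is naturally quasi-isomorphic to the Čech complex of the cover $X_{S,\infty}\to X_S$. It therefore maps to $R\Gamma(X_S,\mathbb A)$, and the cone is negligible by the second fact. The same holds for $N_{\alpha,S}$.

By étaleness, $R_S\to R_{S,\infty}$ lifts uniquely to a map $P_S\to W(R_{S,\infty}^\flat)$ with $U_\lambda\mapsto[T_\lambda^\flat]$. This map commutes with $\varphi$ and $\Gamma_S$. It carries $J$ into $(\xi)$, hence $\varphi(J)$ into $(\tilde\xi)$, so it extends to $D_S$. With $N=\operatorname{Tot}_SN_S$, we obtain maps
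$$M\longrightarrow N\longrightarrow R\Gamma(X,\mathbb A)\longleftarrow R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes_{\mathbb Z_p}A.\tag{5.1}$$
They commute with $\varphi$, and with $G_K$ in the arithmetic case. The middle map has negligible cone.

### 5.2. The local computation

Fix $\alpha\in S$ and work with this chart alone. Write $P$, $R_\infty$, $U_j$ and $\gamma_j$ ($1\le j\le d$) for the resulting objects. Then
$$W(R_\infty^\flat)=\widehat{\bigoplus}_aPU^a,\qquad a\in\big(\mathbb Z[1/p]\cap[0,1)\big)^d,$$
as one checks modulo $\xi$. The summands with $pa\in\mathbb Z^d$ add up to $\varphi^{-1}(P)$, because the relative Frobenius of an étale map is an isomorphism.

**Lemma 5.1.** *Suppose that $a_j$ has exact denominator $p^r>1$. On $PU^a$, the operator $\gamma_j-1$ is $\varphi^{-r}(\mu)$ times an automorphism commuting with $\gamma_1,\dots,\gamma_d$.*

*Proof.* Write $\gamma_j=1+\mu\nabla_j$ on $P$. Under the identification $PU^a\cong P$, our operator becomes
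$$q^{a_j}\gamma_j-1=(q^{a_j}-1)\Big(1+q^{a_j}\frac{\mu}{q^{a_j}-1}\nabla_j\Big).$$
The first factor is a unit multiple of $\varphi^{-r}(\mu)$, which divides $\varphi^{-1}(\mu)=\mu/\xi$. So the second factor is congruent to $1$ modulo $\xi$, and is invertible. $\square$

Multiplication by $\varphi^{-1}(\mu)$ is therefore null-homotopic on $\operatorname{Kos}(PU^a)$ for every $a\ne0$. The homotopies extend to the completed sum. Hence
$$N_{\alpha,S}=\operatorname{Kos}(P)\oplus N',\quad\text{with }\varphi^{-1}(\mu)\text{ null-homotopic on }N'.\tag{5.2}$$

### 5.3. Global consequences

**Proposition 5.2.** *Frobenius induces a quasi-isomorphism $M[1/\xi]\to M[1/\tilde\xi]$.*

*Proof.* By Corollary 4.2 it suffices to treat $M_{\alpha,S}$. Frobenius is bijective on $N_{\alpha,S}$. So we must show that the inclusion $M_{\alpha,S}\subset\varphi^{-1}(M_{\alpha,S})$ is a quasi-isomorphism after inverting $\xi$.

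The larger complex has terms $\varphi^{-1}(\mu)^j\operatorname{Kos}^j(\varphi^{-1}P)$. Its summands with $a\neq0$ are acyclic by Lemma 5.1 with $r=1$. Its summand with $a=0$ contains $M_{\alpha,S}$, and the quotient is killed by $\xi^d$. $\square$

**Proposition 5.3.** *The cohomology of the cone of $M\to N$ is killed by a power of $\mu$. The complex $R\Gamma_{\text{ét}}(X,\mathbb Z_p)$ is perfect, and the last map of (5.1) has negligible cone. In particular,*
$$M[1/\mu]\simeq R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes A[1/\mu].$$

*Proof.* For the first claim it suffices to treat each map $M_S\to N_S$. By Corollary 4.2 and §5.1 we may pass to one chart. There the claim follows from (5.2), since $\mu^d$ kills $\operatorname{Kos}(P)/M_{\alpha,S}$.

Put $G^i=H^i(X,\widehat{\mathcal O}^{\flat+})$. By the first claim, the kernel and cokernel of $H^i(M/p)\to G^i$ are killed by a power of $\mu$. The source is a finitely generated $\mathcal O^\flat$-module, as $M$ is perfect. So $G^i[1/\mu]=H^i(X,\widehat{\mathcal O}^\flat)$ is finite-dimensional over $C^\flat$, and it vanishes for large $i$.

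Frobenius is bijective on this vector space. By Lang's theorem, $\varphi-1$ is surjective and its kernel is an $\mathbb F_p$-form. The Artin–Schreier sequence identifies this kernel with $H^i_{\text{ét}}(X,\mathbb F_p)$. Thus $R\Gamma_{\text{ét}}(X,\mathbb Z_p)$ is perfect, and
$$H^i_{\text{ét}}(X,\mathbb F_p)\otimes\mathcal O^\flat\longrightarrow G^i$$
is injective with torsion cokernel.

Since $G^i$ is finitely generated up to bounded torsion, this cokernel is killed by some $\mu^s$. Frobenius is bijective on it, so it is killed by $\varphi^{-r}(\mu)^s$ for every $r$. Hence it is killed by $\mathfrak m^\flat$. $\square$

## 6. The rational comparison

In this section we pass from $\mathfrak X_{\mathcal O/p}$ to the special fibre, and then compare filtrations.

### 6.1. The special fibre

In the arithmetic case put $k_0=k$, with its canonical map to $\mathcal O/p$. Otherwise put $k_0=\kappa$ and choose a section $\kappa\to\mathcal O/p$. Let $Y$ be the special fibre over $k_0$.

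**Lemma 6.1.** *For every $i$ there is a $\varphi$-equivariant isomorphism*
$$\beta:H^i_{\rm crys}(Y/W(k_0))\otimes B^+_{\rm crys}\cong H^i(M\otimes^{\mathbb L}_AB^+_{\rm crys})$$
*that reduces to the base change isomorphism over $W(\kappa)[1/p]$. In the arithmetic case it is $G_K$-equivariant, and its reduction along $\theta$ is the Berthelot–Ogus isomorphism tensored with $C$.*

*Proof.* By finite presentation, $\mathfrak X_{\mathcal O/p}$ and $Y_{\mathcal O/p}$ are isomorphic modulo $p^{1/p^r}$ for large $r$, by an isomorphism lifting the identity over $\kappa$. In the arithmetic case there is a canonical such isomorphism as soon as $p^{1/p^r}$ divides a uniformizer of $K$. The $r$-th power of Frobenius on $\mathcal O/p$ factors through this quotient. So the two schemes have the same $r$-th Frobenius twist $Z$.

The relative Frobenius maps
$$\mathfrak X_{\mathcal O/p}\longrightarrow Z\longleftarrow Y_{\mathcal O/p}$$
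induce isomorphisms on crystalline cohomology over $A_{\rm crys}$ after inverting $p$. For the first map, this is Proposition 5.2 base changed to $B^+_{\rm crys}$. For the second, it follows from the same proposition base changed to $W(\kappa)[1/p]$.

Let $\beta$ be the resulting isomorphism. It is equivariant by functoriality, and the two maps to $Z$ coincide over $\kappa$. The Berthelot–Ogus isomorphism is defined by the same diagram over $\mathcal O_K/p$ [BO83, §2], which gives the last claim. $\square$

### 6.2. The Hodge filtration

Assume now that we are in the arithmetic case. Let $X_0$ be the generic fibre of $\mathfrak X_0$. Lemma 6.1 and Proposition 5.3 give an isomorphism
$$H^i_{\rm crys}\otimes B_{\rm crys}\cong\Lambda\otimes B_{\rm crys}\tag{6.1}$$
that commutes with $\varphi$ and $G_K$. Identify $H^i_{\rm crys}\otimes K$ with $H^i_{\rm dR}(X_0)$ by the Berthelot–Ogus isomorphism.

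**Proposition 6.2.** *The map $H^i_{\rm dR}(X_0)\otimes_KB_{\rm dR}\to\Lambda\otimes B_{\rm dR}$ induced by (6.1) is an isomorphism of filtered modules.*

*Proof.* Let $P_S^{\rm dR}=P^{\rm dR}_{\alpha,S}[[(y_\lambda)]]$ be the $J$-adic completion of $P_S[1/p]$. It receives a map from $D_S^{\rm pd}$. Let $\Omega_S^{\rm dR}$ be its de Rham complex over $B^+_{\rm dR}$, where $\operatorname{Fil}^r$ is given in degree $j$ by $J^{\max(r-j,0)}$. Integration in the $y_\lambda$ shows that
$$\Omega^{\rm dR}_{\alpha,S}\longrightarrow\Omega_S^{\rm dR}\quad\text{is a filtered quasi-isomorphism.}\tag{6.2}$$
Put $\Omega^{\rm dR}=\operatorname{Tot}_S\Omega_S^{\rm dR}$. We compare this complex with each side.

*The de Rham side.* Write $R_S=R_{0,S}\widehat\otimes_{\mathcal O_K}\mathcal O$. The surjection $R_{0,S}\widehat\otimes_{W(k)}A\to R_S$ has nilpotent kernel modulo $(p,\xi)$. By étaleness, $U_\lambda\mapsto T_\lambda\otimes1$ defines a map $P_S\to R_{0,S}\widehat\otimes_{W(k)}A$. It induces
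$$P_S^{\rm dR}\longrightarrow\varprojlim_n\,R_{0,S}[1/p]\widehat\otimes_K(B^+_{\rm dR}/\xi^n).$$
For one chart this is an isomorphism, as one checks modulo $\xi$. Together with (6.2) and base change for the finite-dimensional Hodge cohomology of $X_0$, it gives a filtered $G_K$-equivariant quasi-isomorphism
$$\Omega^{\rm dR}\simeq R\Gamma_{\rm dR}(X_0)\otimes_KB^+_{\rm dR}.$$
Split $B^+_{\rm dR}$, as a filtered $K$-vector space, into its first $r$ graded pieces and $\xi^rB^+_{\rm dR}$. We see that for $r\ge d$ the image of $H^i(\operatorname{Fil}^r\Omega^{\rm dR})$ in $H^i(\Omega^{\rm dR})$ is
$$\sum_{j=0}^d\operatorname{Fil}^jH^i_{\rm dR}(X_0)\otimes\xi^{r-j}B^+_{\rm dR}=\operatorname{Fil}^r\big(H^i_{\rm dR}(X_0)\otimes B_{\rm dR}\big).\tag{6.3}$$

The map $H^i_{\rm crys}\to H^i(\Omega^{\rm dR})$ induced by $\beta$ lands in the $G_K$-invariants, which are $H^i_{\rm dR}(X_0)$. These invariants inject into the quotient by $\xi$. By Lemma 6.1, this map is therefore the Berthelot–Ogus map.

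*The étale side.* Let $N^{\rm dR}$ be the termwise $\xi$-adic completion of $N[1/p]$. The element $\varphi^{-1}(\mu)$ is a unit of $B^+_{\rm dR}$, so negligible complexes vanish over $B^+_{\rm dR}/\xi^n$. By Proposition 5.3,
$$N^{\rm dR}\simeq R\Gamma_{\text{ét}}(X,\mathbb Z_p)\otimes B^+_{\rm dR}.$$
Formula (4.1), followed by the period map, defines $\rho:\Omega^{\rm dR}\to N^{\rm dR}$. By construction it induces the map in the statement. Each $g_\lambda$ raises the $J$-adic order, and $J$ maps into $(\xi)$. So $\rho$ restricts to
$$\operatorname{Fil}^r\Omega^{\rm dR}\longrightarrow\xi^rN^{\rm dR}.$$

We claim that this is a quasi-isomorphism for $r\ge d$. By (6.2) and §5.1 we may check this on one chart. There $J=(\xi)$, and each $g_\lambda$ is $\xi$ times an automorphism of $P^{\rm dR}$. So $\rho$ maps $\operatorname{Fil}^r$ isomorphically onto $\xi^r\operatorname{Kos}(P^{\rm dR})$. The complementary summand is contractible by (5.2). This proves the claim.

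Thus (6.3) is carried onto $\Lambda\otimes\xi^rB^+_{\rm dR}$ for $r\geq d$. Multiplying by powers of $t$ gives the result for all $r$. $\square$

## 7. Some linear algebra over $A_{\inf}$

The three lemmas of this section account for the torsion inequality, the finiteness statements and the recovery of the lattice, in that order.

**Lemma 7.1.** *Let $f$ be a matrix over $A$ that has the same rank $r$ over $W(\kappa)$ as over $W(C^\flat)$. For every $n\ge 0$, the length of $(\operatorname{coker}f)_{\rm tor}/p^n$ computed over $W(\kappa)$ is at least its length computed over $W(C^\flat)$.*

*Proof.* Over either discrete valuation ring, let $e_1\le\dots\le e_r$ be the valuations of the elementary divisors. Then $v_s=e_1+\dots+e_s$ is the least valuation of an $s\times s$ minor. The length in question is
$$\sum_{j=1}^r\min(e_j,n)=\min_{0\le s\le r}\big(v_s+(r-s)n\big).$$
Since $A\cap p^vW(C^\flat)=p^vA$, the valuation of a minor in $W(\kappa)$ is at least its valuation in $W(C^\flat)$. $\square$

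**Lemma 7.2.** *Let $f:F\to F'$ be a map of finite free $A$-modules. Suppose that $fgf=p^nf$ for some $g:F'\to F$ and some $n$. Then $\ker f$ is finite free.*

*Proof.* The $A$-module $A/p=\mathcal O^\flat$ is coherent, because each nonzero finitely generated submodule is isomorphic to $A/p$. Coherent modules are stable under extensions and kernels. So the kernel of $f$ modulo $p^n$ is finitely generated, and hence so is $L=f^{-1}(p^nF')$. The map $x\mapsto x-g(p^{-n}f(x))$ is a retraction of $L$ onto $Z=\ker f$. Thus $Z$ is finitely generated.

The module $Z/p$ embeds in $F/p$, so it is finite free over the valuation ring $\mathcal O^\flat$. A lift of a basis generates $Z$ by Nakayama's lemma. It is linearly independent because $Z$ has no $p$-torsion and $A$ is $p$-adically separated. $\square$

**Lemma 7.3.** *For $C=\widehat{\bar K}$, we have $A[1/\mu]\cap B^+_{\rm crys}=A$ inside $B_{\rm crys}$.*

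*Proof.* By [Fon94, Proposition 5.1.3], $\mu A$ is the intersection of the kernels of the maps $\theta\varphi^r:A\to\mathcal O$ for $r\ge0$. These maps extend to maps $B^+_{\rm crys}\to C$ killing $\mu$. Hence $A\cap\mu B^+_{\rm crys}=\mu A$. The lemma follows by induction on the power of $\mu$ in the denominator. $\square$

## 8. Proof of the main theorems

Since $A$ is local, the perfect complex $M$ is represented by a bounded complex $(F^\bullet,f^\bullet)$ of finite free modules whose differentials vanish modulo the maximal ideal.

**Lemma 8.1.** *Each $f^j$ has constant rank on $\operatorname{Spec}A[1/p]$.*

*Proof.* Let $A[1/p]\to E$ be a map to a field. The ranks of the $f^j$ over $E$ are determined by the numbers $\dim H^j(F^\bullet\otimes E)$. If $\mu\ne0$ in $E$, these are the étale Betti numbers, by Proposition 5.3. If the map factors through $B^+_{\rm crys}$, they are the crystalline Betti numbers, by Lemma 6.1.

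The second case includes every $E$ in which $\mu=0$, because of the map $A_{\rm crys}\to A/\mu$. The field $B_{\rm dR}$ belongs to both cases, so the two lists of numbers agree. $\square$

*Proof of Theorem 1.2.* By Corollary 4.2 and Propositions 5.2 and 5.3, only the last assertion remains.

The ring $A[1/p]$ is reduced. By Lemma 8.1, the cokernel of each $f^j$ is therefore projective over $A[1/p]$. Thus $H^i(M)[1/p]$ is projective, and each $f^j$ satisfies the hypothesis of Lemma 7.2. So $\ker f^i$ is finite free, and $H^i(M)$ is finitely presented, being the cokernel of $f:F^{i-1}\to\ker f^i$.

The transpose of $f$ also satisfies the hypothesis of Lemma 7.2. So the dual of $H^i(M)$ is finite free. The projective module $H^i(M)[1/p]$ has a free dual, and is therefore free. $\square$

*Proof of Theorem 1.1.* Part (i) is (6.1) together with Proposition 6.2.

For (ii), Theorem 1.2 gives
$$H^i\big(F^\bullet\otimes W(\kappa)\big)=H^i_{\rm crys}\otimes_{W(k)}W(\kappa),\qquad H^i\big(F^\bullet\otimes W(C^\flat)\big)=\Lambda\otimes_{\mathbb Z_p}W(C^\flat).$$
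Both extensions of scalars preserve lengths. Over either ring, the torsion of $H^i$ is the torsion of $\operatorname{coker}f^{i-1}$. So the inequality follows from Lemmas 8.1 and 7.1.

For (iii), suppose that $H^j_{\rm crys}$ is torsion-free. The nonzero elementary divisors of $f^{j-1}$ over $W(\kappa)$ are then units. But this matrix vanishes modulo $p$, so its rank over $W(\kappa)$ is zero. By Lemma 8.1, $f^{j-1}=0$.

Taking $j=i$ and $j=i+1$, we find that $H=H^i(M)=F^i$ is finite free and that its formation commutes with every base change. Inside $V\otimes B_{\rm crys}$, Proposition 5.3 and Lemma 6.1 now give
$$H[1/\mu]=\Lambda\otimes A[1/\mu],\qquad H\otimes_AB^+_{\rm crys}=\mathbf D_{\rm crys}(V)\otimes B^+_{\rm crys}.\tag{8.1}$$
By Lemma 7.3, any finite free module satisfying (8.1) equals the intersection (1.1). By Lemma 6.1, the image of $H$ in $\mathbf D_{\rm crys}(V)\otimes W(\kappa)[1/p]$ is
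$$H\otimes_AW(\kappa)=H^i_{\rm crys}\otimes_{W(k)}W(\kappa).$$
Intersecting with $\mathbf D_{\rm crys}(V)$ recovers $H^i_{\rm crys}$, and its Frobenius is the restriction of that of $\mathbf D_{\rm crys}(V)$.

It remains to compare with Kisin's module. By (i) and (ii), $\Lambda$ is a lattice in a crystalline representation. Fix a uniformizer $\pi$ of $K$ with compatible $p$-power roots. Map $\mathfrak S=W(k)[[u]]$ to $A$ by the Frobenius on $W(k)$ and $u\mapsto[\pi^\flat]^p$, and to $W(k)$ by the Frobenius and $u\mapsto0$.

Kisin attaches to $\Lambda$ a finite free $\mathfrak S$-module $\mathrm{BK}(\Lambda)$, which we normalize covariantly. Its base change to $A$ satisfies the two identities (8.1); see [Kis06, §1.2 and Proposition 2.1.5] and [Liu07, Theorems 3.2.2 and 5.4.2]. The identification
$$\mathrm{BK}(\Lambda)\otimes_{\mathfrak S}W(k)[1/p]=\mathbf D_{\rm crys}(V)$$
is obtained by reducing the second of these identities. By Lemma 7.3, $\mathrm{BK}(\Lambda)\otimes_{\mathfrak S}A=H$. So the lattices $\mathrm{BK}(\Lambda)\otimes_{\mathfrak S}W(k)$ and $H^i_{\rm crys}$ agree after the faithfully flat extension to $W(\kappa)$, and are therefore equal. $\square$

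**Remark 8.2.** The argument with elementary divisors applies equally over $\mathcal O$. So $H^j_{\rm dR}(\mathfrak X_0)$ is torsion-free if and only if $f^{j-1}=0$, that is, if and only if $H^j_{\rm crys}$ is torsion-free. This is the supplement to part (ii) recorded in [BMS18].

## References

[AKN24] B. Antieau, A. Krause, T. Nikolaus, *On the $K$-theory of $\mathbf Z/p^n$*, arXiv:2405.04329.

[BO78] P. Berthelot, A. Ogus, *Notes on crystalline cohomology*, Princeton University Press, 1978.

[BO83] P. Berthelot, A. Ogus, *$F$-isocrystals and de Rham cohomology I*, Invent. Math. 72 (1983).

[Bha18] B. Bhatt, *Specializing varieties and their cohomology from characteristic $0$ to characteristic $p$*, Proc. Sympos. Pure Math. 97.2 (2018); arXiv:1606.01463.

[BMS18] B. Bhatt, M. Morrow, P. Scholze, *Integral $p$-adic Hodge theory*, Publ. Math. IHÉS 128 (2018).

[BS22] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022).

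[Car08] X. Caruso, *Conjecture de l'inertie modérée de Serre*, Invent. Math. 171 (2008).

[CN17] P. Colmez, W. Nizioł, *Syntomic complexes and $p$-adic nearby cycles*, Invent. Math. 208 (2017).

[Fal88] G. Faltings, *$p$-adic Hodge theory*, J. Amer. Math. Soc. 1 (1988).

[Fon94] J.-M. Fontaine, *Le corps des périodes $p$-adiques*, Astérisque 223 (1994).

[GLQ20] M. Gros, B. Le Stum, A. Quirós, *Twisted differential operators of negative level and prismatic crystals*, arXiv:2010.04433.

[GR22] H. Guo, E. Reinecke, *A prismatic approach to crystalline local systems*, arXiv:2203.09490.

[Kis06] M. Kisin, *Crystalline representations and $F$-crystals*, in Algebraic geometry and number theory, Progr. Math. 253 (2006).

[Liu07] T. Liu, *Torsion $p$-adic Galois representations and a conjecture of Fontaine*, Ann. Sci. École Norm. Sup. 40 (2007).

[Liu10] T. Liu, *A note on lattices in semi-stable representations*, Math. Ann. 346 (2010).

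[Sch13] P. Scholze, *$p$-adic Hodge theory for rigid-analytic varieties*, Forum Math. Pi 1 (2013); corrigendum, 4 (2016).

[Tsu99] T. Tsuji, *$p$-adic étale cohomology and crystalline cohomology in the semi-stable reduction case*, Invent. Math. 137 (1999).

[Tsu25] T. Tsuji, *Prismatic cohomology and $A_{\inf}$-cohomology with coefficients*, arXiv:2509.04954.

[Yao19] Z. Yao, *The crystalline comparison of $A_{\inf}$-cohomology: the case of good reduction*, arXiv:1908.06366.
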